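\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Smooth circle maps, conformal measures and KMS states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an exact smooth circle map with $N$ non-flat critical points and only repelling cycles has at most $N$ ergodic fully supported conformal measures of any given exponent, each a limit of Poincar\'e series at a critical point. This describes the KMS states of the conformal action, and of the generalized gauge actions with Lipschitz potential, at every temperature.
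\end{abstract}

\maketitle

\section{Introduction}

A dynamical system with a potential function defines a model in quantum statistical mechanics, namely a flow on a groupoid $C^*$-algebra. The pure phases of the model are the extremal KMS states, \cite{BR}, and one wants to know at which temperatures they exist, how many there are, and where they come from. Little can be said in general. Every conceivable bundle of KMS simplices occurs for some flow, \cite{ET}, and a continuous potential on the full shift can have uncountably many pure phases, \cite{Th3}. For the gauge action of an exact circle map Thomsen found in \cite{Th1} a structure reminiscent of the Bost--Connes system \cite{BC}: there is a critical inverse temperature, and beyond it there are finitely many pure phases, which come from the critical points. But the gauge action only sees the topological conjugacy class of the map. The flow which sees its geometry is the conformal action, introduced for holomorphic maps in \cite{Th2}, whose KMS states are given by conformal measures in the sense of Sullivan \cite{Su}.

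The purpose of this paper is to show that the critical points govern the pure phases of all these flows, however wild the critical orbits are. We consider an exact $C^3$ map $\phi$ of the circle with $N$ non-flat critical points and all cycles hyperbolic repelling, and a potential $\theta\log|\phi'|+F$ with $\theta\in\R$ and $F$ Lipschitz. Nothing is assumed about the recurrence of the critical points or the growth of derivatives along their orbits. To each critical point $c$ we associate a measure $\nu_c$ by truncating and normalizing the Poincar\'e series at $c$, which may well diverge. The main result, Theorem \ref{main}, says that every ergodic conformal measure with infinite support is one of these $N$ measures. When the groupoid of $\phi$ is minimal there are therefore at most $N$ pure phases at each temperature. For the conformal action we then show, in Theorem \ref{list}, that $\beta$-KMS states exist exactly when $\beta\geq\delta$ for some $\delta\in\,]0,1]$, and we bound their number from below. If no critical point lies in the orbit closure of another there are exactly $N$ pure phases for every $\beta>\delta$, and they vary continuously with $\beta$. When critical orbits accumulate on each other we do not decide which of the $\nu_c$ are extremal or coincide. We work with Renault's groupoid, and transfer the results in the last section to the oriented groupoid of \cite{Th1}, for maps whose critical points are turning points with disjoint infinite orbits.

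Three special situations were understood before. First, Lebesgue measure is conformal with exponent $1$, and the number of its ergodic components is bounded by the number of critical points. This is due to Blokh and Lyubich \cite{BL} for $S$-unimodal maps and to van Strien and Vargas \cite{SV} in general; see \cite{CDKS} for a complex version. A transitive interval map can have more than one component, \cite{St}. These proofs move density points through critical points, which is not possible for a measure that may be concentrated near a critical value. Second, Prado \cite{P} proved uniqueness of the conformal measure of each exponent for a large class of polynomials with a single critical point. Third, Przytycki and Rivera-Letelier \cite{PR} proved uniqueness of the $e^{P(t)}|\phi'|^t$-conformal measure of a multimodal interval map, $P$ being the geometric pressure, for $t$ strictly between the condensation and the freezing point. There the typical orbit expands to a definite scale infinitely often. The low temperature states considered here never have this property.

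Our proof has two parts. We use the real bounds of \cite{SV} to surround all critical points at once by small intervals to which the first entry has uniformly bounded distortion. For one critical point this is the device of \cite{P}. Neighbourhoods of this kind were constructed for multimodal interval maps by Bruin and Jim\'enez L\'opez \cite{BJ}, and Proposition \ref{bottle} is a variant of their result, with a short proof that works on the circle. We then compare an arbitrary conformal measure with the truncated Poincar\'e series, much as in the theory of Martin boundaries. The construction of measures from such series goes back to Patterson and Sullivan, cf.\ \cite{Su}, \cite{DU}.

\section{KMS states and measures}

Let $\T=\R/\mathbb Z$. Throughout, $\phi:\T\to\T$ is a continuous map with the following properties.
\begin{enumerate}
\item[(i)] $\phi$ is $C^3$ with non-zero derivative outside a set $\CC$ of $N$ \emph{critical points}. Near $c\in\CC$ we have $\phi(x)=\phi(c)\pm|\psi(x)|^{\ell}$, where $\ell\geq2$ and $\psi$ is a $C^3$ diffeomorphism with $\psi(c)=0$, both depending on $c$. If the sign is the same on the two sides of $c$ we call $c$ a \emph{turning point}, and there is at least one of these.
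\item[(ii)] $\phi$ is \emph{exact}: every non-empty open set is mapped onto $\T$ by some iterate.
\item[(iii)] $|(\phi^n)'(p)|>1$ whenever $\phi^n(p)=p$ and $n\geq1$.
\end{enumerate}
In particular no critical point is periodic.

The groupoid of the local homeomorphism $\phi:\T\setminus\CC\to\T$ is
$$
G=\left\{(x,n-m,y):\ \phi^n(x)=\phi^m(y),\ (\phi^n)'(x)\neq0,\ (\phi^m)'(y)\neq0\right\}.
$$
It is a second countable Hausdorff \'etale groupoid with range $r(x,k,y)=x$ and source $s(x,k,y)=y$, cf.\ \cite{Re}. A \emph{potential} is a function on $\T\setminus\CC$ of the form
$$
f=\theta\log|\phi'|+F,\qquad \theta\in\R,\quad F:\T\to\R\ \text{Lipschitz}.
$$
With $f_n=\sum_{j<n}f\circ\phi^j$ it defines the continuous cocycle $D_f(x,n-m,y)=f_n(x)-f_m(y)$, and hence a flow $\alpha^f$ on $C^*_r(G)$ such that $\alpha^f_t(a)=e^{itD_f}a$ for $a\in C_c(G)$. The \emph{gauge action} is the case $f=1$ and the \emph{conformal action} is the case $f=\log|\phi'|$.

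Let $w=e^f$ and $w_n=e^{f_n}$. A finite Borel measure $\mu$ on $\T$ is \emph{$w$-conformal} when
$$
\mu(\phi(A))=\int_Aw\,d\mu
$$
for all Borel sets $A\subseteq\T\setminus\CC$ on which $\phi$ is injective. Equivalently,
\begin{equation}\label{dual}
\int h\,d\mu=\int\mathcal Lh\,d\mu\quad\text{for all } h\in C_c(\T\setminus\CC),\qquad \mathcal Lh(y)=\sum_{x\in\phi^{-1}(y)\setminus\CC}\frac{h(x)}{w(x)} .
\end{equation}
Since $\mathcal Lh$ is continuous, the $w$-conformal probability measures form a compact convex set. Its extreme points are the ergodic ones, and we call them \emph{extremal}. A conformal measure dominated by a multiple of an extremal one is proportional to it. The infimum of two conformal measures is conformal, so distinct extremal measures are mutually singular. Sullivan's conformal measures of exponent $\beta>0$ are the $|\phi'|^\beta$-conformal measures which vanish on $\phi(\CC)$. They form a face, so our upper bounds apply to them too.

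Let $U$ be an open interval and $\phi^n(x)\in U$. The \emph{pull-back} of $U$ along $x,\dots,\phi^n(x)$ is the chain $T_0,\dots,T_n=U$, where $T_j$ is the component of $\phi^{-(n-j)}(U)$ containing $\phi^j(x)$. We use the same word for $T_0$. The pull-back is \emph{regular} when $T_0,\dots,T_{n-1}$ contain no critical point. Then $\phi^n:T_0\to U$ is a diffeomorphism, and its inverse $g$ satisfies
\begin{equation}\label{branch}
\mu(g(A))=\int_A\frac{d\mu}{w_n\circ g}
\end{equation}
for $w$-conformal $\mu$ and Borel sets $A\subseteq U$.

\begin{lemma}\label{shrink}
For every $\epsilon>0$ there are $\eta>0$ and $n_0$ such that an interval $T$ has length $|T|<\epsilon$ if $|\phi^n(T)|<\eta$ for some $n\geq0$, or if $\phi^n(T)\neq\T$ for some $n\geq n_0$.
\end{lemma}
\begin{proof}
By exactness and compactness there is an $n_0$ such that $\phi^n(T)=\T$ when $|T|\geq\epsilon$ and $n\geq n_0$. The finitely many remaining iterates are not constant on any interval, and a second compactness argument gives $\eta$.
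\end{proof}

Thus all pull-backs of a sufficiently small interval are as short as we please. We call an interval \emph{small} when its length is below a suitable constant depending only on $\phi$. We also use that a cover of a compact set by short open intervals has a finite subcover in which no point lies in more than two intervals.

\begin{lemma}\label{null}
A closed $G$-invariant set $S\neq\T$ is a finite subset of $\bigcup_{k\geq1}\phi^k(\CC)$. A $w$-conformal measure $\mu$ with infinite support has full support, and $\mu(X)=0$ for every compact set $X\subseteq\T\setminus\CC$ with $\phi(X)\subseteq X$.
\end{lemma}
\begin{proof}
Choose $n$ such that $\phi^n(\T\setminus S)=\T$. If $y=\phi^n(u)\in S$ and $u\notin S$, then $(\phi^n)'(u)=0$ by invariance. Hence $S\subseteq\bigcup_{k=1}^n\phi^k(\CC)$. This applies to the support of $\mu$.

Let $U$ be the set of points within distance $\frac12\dist(X,\CC)$ of $\CC$. By Ma\~n\'e's theorem, \cite[Theorem III.5.1]{MS}, there are $a>0$ and $\lambda>1$ such that $|(\phi^n)'(z)|\geq a\lambda^n$ whenever $z,\dots,\phi^{n-1}(z)\notin U$. By Lemma \ref{shrink} there is an $r>0$ such that, for all $x\in X$ and all $n$, the pull-back $T_0,\dots,T_n$ of $B(\phi^n(x),r)$ along the orbit of $x$ avoids $U$. Then $|T_j|\leq2ra^{-1}\lambda^{j-n}$. As $f$ is Lipschitz outside $U$, the oscillation of $f_n$ on $T_0$ is bounded independently of $x$ and $n$.

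The set $X$ is nowhere dense by exactness, so $\mu(B(y,r)\setminus X)$ is bounded below for $y\in\T$. Since $\phi^n(X)\subseteq X$, it follows from \eqref{branch} that $\mu(T_0\setminus X)\geq\kappa\mu(T_0)$ for a fixed $\kappa>0$. Given an open set $O\supseteq X$, cover $X$ by such intervals $T_0\subseteq O$, with multiplicity at most two. Then $\kappa\mu(X)\leq2\mu(O\setminus X)$, and $\mu(X)=0$ by regularity.
\end{proof}

So $G$ is minimal if and only if it has no finite orbit. This holds, for example, when no critical point is pre-periodic or mapped to a critical point by an iterate. Let $P:C^*_r(G)\to C(\T)$ be the canonical conditional expectation.

\begin{prop}\label{kms}
Assume that $G$ is minimal. Then $\mu\mapsto\int P(\cdot)\,d\mu$ is an affine bijection from the $e^{\beta f}$-conformal probability measures onto the $\beta$-KMS states for $\alpha^f$.
\end{prop}
\begin{proof}
By \cite[Theorem 1.3]{N}, the measures obtained by restricting $\beta$-KMS states to $C(\T)$ are the probability measures such that
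\begin{equation}\label{quasi}
\mu(s(W))=\int_{r(W)}e^{\beta D_f\circ(r|_W)^{-1}}\,d\mu
\end{equation}
for all open bisections $W$. Such a measure gives the KMS state $\int P(\cdot)\,d\mu$, and no other if almost all points have trivial isotropy. Condition \eqref{quasi} says that $\mu$ is $e^{\beta f}$-conformal, because the elements $(x,1,\phi(x))$ generate $G$. A point with non-trivial isotropy is $G$-equivalent to a periodic point. There are countably many such points, and they have measure zero by Lemma \ref{null}.
\end{proof}

\section{Bottlenecks at the critical points}

An interval $J\subseteq T$ is \emph{$\xi$-well inside} $T$ when both components of $T\setminus J$ have length at least $\xi|J|$. An open interval $I$ is \emph{nice} when the forward orbits of its end points avoid $I$. An interval which is mapped into $I$ by some iterate then contains no end point of $I$, so it is contained in $I$ or disjoint from $I$. This has two standard consequences.
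\begin{itemize}
\item If the orbit of $x$ visits $I$ for the first time at time $n$, then the intervals $T_0,\dots,T_n$ of the pull-back are pairwise disjoint, and $n$ is the time of the first visit for all points of $T_0$.
\item The points of $I$ which return to $I$ form an open set. Its components, the \emph{return domains}, are the pull-backs of $I$ along first returns. Their end points never return to $I$, so return domains are nice.
\end{itemize}
Every point $c$ lies in arbitrarily small nice intervals. Indeed, $\phi$ has infinitely many cycles, so there is a cycle $O$ disjoint from the orbit of $c$. The components of $\T\setminus\phi^{-n}(O)$ containing $c$ are nice, and they shrink to $c$.

We need the following results of van Strien and Vargas on multimodal maps of an interval or a circle. They are contained in Theorems A and C of \cite{SV}; part (3) is stated as corrected in the erratum. The hypotheses in \cite{SV} about attracting and neutral cycles are void by (iii).

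\begin{thm}\label{sv}
\begin{enumerate}
\item For each $\xi>0$ there is a $K_0$ with the following property. If $\phi^n$ maps $T$ diffeomorphically onto a small interval, $J\subseteq T$ and $\phi^n(J)$ is $\xi$-well inside $\phi^n(T)$, then $|(\phi^n)'(x)|\leq K_0|(\phi^n)'(y)|$ for all $x,y\in J$.
\item There is a $\rho_0>0$ with the following property. Let $I_0$ be a small nice interval containing a recurrent critical point $c$, and let $I_{j+1}$ be the return domain to $I_j$ containing $c$. If the first return of $c$ to $I_j$ is not in $I_{j+1}$, then $I_{j+2}$ is $\rho_0$-well inside $I_{j+1}$.
\item For each $\xi>0$ there is a $\xi'>0$ with the following property. If $J$ and $I$ are small nice intervals, $J$ is $\xi$-well inside $I$, $x\in I$ and $\phi^k(x)\in J$ with $k\geq1$, then the pull-back of $J$ along $x,\dots,\phi^k(x)$ is $\xi'$-well inside the return domain to $I$ containing $x$.
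\end{enumerate}
\end{thm}

\begin{lemma}\label{rho}
There is a $\rho>0$ such that every recurrent critical point $c$ lies in arbitrarily small nice intervals $I$ all of whose return domains are $\rho$-well inside $I$.
\end{lemma}
\begin{proof}
Take $I_0\supseteq I_1\supseteq\cdots$ as in (2), with $I_0$ as small as desired. Suppose that the first return of $c$ to $I_j$ lies in $I_{j+1}$ for all $j$. Then all the return times equal the same number $p$, and $\phi^{pj}(I_j)\subseteq I_0$. By Lemma \ref{shrink} we get $\phi^p(c)\in\bigcap_jI_j=\{c\}$, which is impossible. So $I=I_{j+2}$ is $\rho_0$-well inside $I_{j+1}$ for some $j$. Now apply (3) to this pair, noting that $I$ is the return domain to $I_{j+1}$ containing any given $x\in I$.
\end{proof}

\begin{lemma}\label{space}
For each $\xi>0$ there is a $\xi'>0$ with the following property. Let $T_0,\dots,T_n$ be a pull-back of a small interval, consisting of pairwise disjoint intervals, and let the open interval $J_n$ be $\xi$-well inside $T_n$. Then every component $J_0$ of $\phi^{-n}(J_n)$ in $T_0$ is $\xi'$-well inside $T_0$.
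\end{lemma}
\begin{proof}
At most $N$ of the $T_j$ contain a critical point. It suffices therefore to treat regular pull-backs and single steps. For a regular pull-back, enlarge $J_n$ by $\frac\xi2|J_n|$ on each side and apply Theorem \ref{sv}(1) to the enlarged interval.

Consider a single step, with a critical point $c\in T_0$. Since $|\phi'(x)|$ is comparable to $|x-c|^{\ell-1}$ near $c$, there is a $\kappa>0$ such that $|\phi(J)|\geq\kappa|J|\sup_{3J}|\phi'|$ for all intervals $J$ near $c$. Here $3J$ is the concentric interval of triple length. Let $S$ be a component of $T_0\setminus J_0$ with $|S|\leq|J_0|$. Its image joins $\partial J_1$ to $\partial T_1$, so
$$
\xi|J_1|\leq|\phi(S)|\leq|S|\sup_{3J_0}|\phi'|\leq\kappa^{-1}|S|\,|J_1|/|J_0| .
$$
Hence $|S|\geq\kappa\xi|J_0|$.
\end{proof}

For $e,c\in\CC$ write $e\to c$ when $c$ lies in the closure of $\{\phi^m(e):m\geq1\}$. This relation is transitive. Two critical points $c,e$ are in the same \emph{class} when $c=e$ or $c\to e\to c$. A class $B$ is \emph{initial} when $e\to c$ and $c\in B$ imply $e\in B$.

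A \emph{$\xi$-bottleneck} is a family of small open intervals $c\in V_c\subseteq W_c$, $c\in\CC$, such that for all $c,e\in\CC$:
\begin{enumerate}
\item[(a)] $V_c$ is nice, and it is a component of the pre-image under $\phi$ of an open set;
\item[(b)] $V_c$ is $\xi$-well inside $W_c$;
\item[(c)] if $T$ is an interval containing $e$ and $\phi^m(T)\subseteq W_c$ for some $m\geq1$, then $e\to c$ and $T\subseteq V_e$.
\end{enumerate}
Its \emph{mesh} is the supremum of the lengths of all pull-backs of the intervals $W_c$.

\begin{prop}\label{bottle}
There is a $\xi>0$ for which there are $\xi$-bottlenecks of arbitrarily small mesh.
\end{prop}
\begin{proof}
We always take $W_c$ so small that it misses the forward orbit of $e$ unless $e\to c$. We first construct, for one class $B$, arbitrarily small intervals satisfying (a), (b) and (c) for $c,e\in B$, with $\xi$ independent of their size.

If $B=\{c\}$ and $c\not\to c$, condition (c) is void. We take for $V_c$ a component of $\T\setminus\phi^{-n}(O)$ as above, with $n$ so large that it is $1$-well inside $W_c$.

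In the remaining case fix $c_0\in B$. It is recurrent, and the orbit of every $c\in B$ visits each neighbourhood of $c_0$ infinitely often. Let $I\ni c_0$ be as in Lemma \ref{rho}, containing no other critical point. For $c\in B$ let $k_c\geq0$ be the time of the first visit of $c$ to $I$, and let $D_c$ be the return domain containing $\phi^{k_c}(c)$. Number the points of $B$ as $c_0,c_1,\dots,c_{b-1}$ in such a way that $k_{c_j}$ is non-decreasing in $j$.

Write $I=\,]u,v[$ and give it the hyperbolic metric, with density $\lambda(x)=(x-u)^{-1}+(v-x)^{-1}$. Every return domain has hyperbolic length at most $R=2\log(1+1/\rho)$. Set $H_0=\bigcup_{c\in B}D_c$. Let $H_{j+1}$ be the union of the open hyperbolic $1$-neighbourhood of $H_j$ and all return domains that meet this neighbourhood. Then $H_0\subseteq H_1\subseteq\dots\subseteq H_b$ are open sets of total hyperbolic length at most $A=N(R+2N(1+R))$. A return domain which meets $H_j$ is contained in it. Hence the end points of the components of $H_j$ never return to $I$.

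For $c=c_j$ let $Y_c$ and $Y_c'$ be the components of $H_j$ and $H_{j+1}$, respectively, which contain $\phi^{k_c}(c)$. Let $V_c$ and $W_c$ be their pull-backs along $c,\dots,\phi^{k_c}(c)$. By Lemma \ref{shrink} they are small when $I$ is.

(a) If $z\in\partial V_c$, then $\phi^{k_c}(z)\in\partial Y_c$ never returns to $I$. If $\phi^m(z)$ were in $V_c$ for some $m\geq1$ we would have $\phi^{m+k_c}(z)\in I$. So $V_c$ is nice. The second assertion is clear when $k_c\geq1$, and $V_{c_0}=D_{c_0}$ is a return domain.

(b) Since $|\lambda'|\leq\lambda^2$, the density $\lambda$ varies by a factor at most $e^{A+2}$ on the hyperbolic $1$-neighbourhood of $Y_c$. This neighbourhood lies in $Y'_c$, so $Y_c$ is $A^{-1}e^{-A-2}$-well inside $Y'_c$. The pull-back of $Y_c'$ consists of disjoint intervals because that of $I$ does. Now apply Lemma \ref{space}.

(c) Let $c=c_j$, $e=c_i\in T$ and $\phi^m(T)\subseteq W_c$ with $m\geq1$. Then $\phi^{m+k_c}(T)\subseteq H_{j+1}\subseteq I$, and hence $m+k_c\geq k_e$.
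\begin{itemize}
\item If $m+k_c=k_e$, then $k_e>k_c$ and so $i\geq j+1$. Thus $\phi^{k_e}(T)\subseteq H_{j+1}\subseteq H_i$.
\item If $m+k_c>k_e$, then $\phi^{k_e}(T)$ meets $I$ and is mapped into $I$ by a positive iterate. It is therefore contained in a return domain, so $\phi^{k_e}(T)\subseteq D_e\subseteq H_i$.
\end{itemize}
In both cases $\phi^{k_e}(T)$ is a connected subset of $H_i$ containing $\phi^{k_e}(e)$. It lies in $Y_e$, and therefore $T\subseteq V_e$.

To finish, number the classes $B_1,B_2,\dots$ such that $e\to c$, $e\in B_i$, $c\in B_j$ imply $i\leq j$, and treat them in this order. By Lemma \ref{shrink} we can choose the intervals for $B_j$ so small that all their pull-backs are shorter than $\dist(e,\partial V_e)$ for every $e\in B_1\cup\dots\cup B_{j-1}$. For $e\in B_i$ and $c\in B_j$, condition (c) then holds by this choice if $i<j$, by construction if $i=j$, and vacuously if $i>j$. The mesh tends to zero with the lengths of the $W_c$.
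\end{proof}

\section{The extremal KMS states}

Fix a potential $f$ and set $w=e^f$. The $G$-orbit of a critical point $c$ consists of the points $y$ for which there is an $n$ with $\phi^n(y)=c$ and $(\phi^n)'(y)\neq0$. This $n=n(y)$ is unique. The \emph{Poincar\'e series} at $c$ is the measure
\begin{equation}\label{poinc}
\sum_yw_{n(y)}(y)^{-1}\delta_y,
\end{equation}
where $y$ runs through the $G$-orbit of $c$ and $\delta_y$ is the Dirac measure. It may be infinite.

A bottleneck truncates the series as follows. Let $E_c$ be the set of those $y$ in the $G$-orbit of $c$ for which $n(y)$ is the time of the first visit to $V_c$, and the pull-back of $W_c$ along $y,\dots,\phi^{n(y)}(y)$ is regular. Set
$$
m_c=\sum_{y\in E_c}w_{n(y)}(y)^{-1}\delta_y .
$$
Note that $c\in E_c$ and $\phi(E_c\setminus\{c\})\subseteq E_c$. We fix a sequence of $\xi$-bottlenecks whose mesh tends to $0$, and indicate the $k$-th by a superscript. When $m^k_c$ is finite we put $\nu_c^k=m^k_c/m^k_c(\T)$.

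\begin{thm}\label{main}
Assume that there is a $w$-conformal measure with infinite support. Then all the measures $m_c^k$ are finite. Pass to a subsequence such that the weak* limit $\nu_c=\lim_k\nu_c^k$ exists for every $c\in\CC$. Then each $\nu_c$ is $w$-conformal, and every extremal $w$-conformal measure with infinite support is one of the $N$ measures $\nu_c$. If the Poincar\'e series at $c$ is finite, $\nu_c$ is its normalization.
\end{thm}

The proof needs two lemmas. For $y\in E_c$ let $Z_y$ be the pull-back of $V_c$ along $y,\dots,\phi^{n(y)}(y)$. We call $Z_y$ a \emph{cell}. For $B\subseteq\CC$ set $V_B=\bigcup_{c\in B}V_c$.

\begin{lemma}\label{cells}
There is a $K\geq1$, depending only on $\phi$, $f$ and $\xi$, such that the following holds for every $\xi$-bottleneck.
\begin{enumerate}
\item For each $c$ the cells $Z_y$, $y\in E_c$, are pairwise disjoint, and $K^{-1}\leq w_{n(y)}(z)/w_{n(y)}(y)\leq K$ for $z\in Z_y$.
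\item Let $B$ be $\CC$ or an initial class. If the orbit of $x$ visits $V_B$ for the first time at time $n$, and $\phi^n(x)\in V_c$ with $c\in B$, then $x\in Z_y$ for some $y\in E_c$ with $n(y)=n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $V_c$ is nice, all points of $Z_y$ first visit $V_c$ at time $n=n(y)$. Two cells that meet are therefore the same component of $\phi^{-n}(V_c)$, and this contains only one pre-image of $c$. The distortion of $|(\phi^n)'|$ on $Z_y$ is bounded by (b) and Theorem \ref{sv}(1). The intervals $\phi^j(Z_y)$, $j<n$, are disjoint, so the oscillation of $\sum_{j<n}F\circ\phi^j$ on $Z_y$ is at most the Lipschitz constant of $F$.

(2) Let $T_0,\dots,T_n$ be the pull-back of $W_c$ along the orbit of $x$. Suppose that $T_j$ contains a critical point $e$, with $j<n$. By (c) we have $e\to c$, so that $e\in B$, and $\phi^j(x)\in T_j\subseteq V_e$. This contradicts the choice of $n$. So the pull-back is regular. Let $y\in T_0$ be the pre-image of $c$. It lies in the same component of $\phi^{-n}(V_c)$ as $x$, and hence first visits $V_c$ at time $n$. Thus $y\in E_c$ and $x\in Z_y$.
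\end{proof}

\begin{lemma}\label{limit}
If $m^k_c$ is finite for all $k$, every weak* limit point of $(\nu^k_c)_k$ is $w$-conformal.
\end{lemma}
\begin{proof}
Let $h\in C_c(\T\setminus\CC)$, and take $k$ so large that the mesh is less than the distance from $\CC$ to the support of $h$. A point $y$ in this support is not in $V^k_c$, and a pull-back of $W_c^k$ containing $y$ contains no critical point. Hence $y\in E^k_c$ if and only if $\phi(y)\in E_c^k$, and in that case $m^k_c(\{y\})=w(y)^{-1}m_c^k(\{\phi(y)\})$. So $\int h\,d\nu_c^k=\int\mathcal Lh\,d\nu_c^k$ for all large $k$, and \eqref{dual} holds in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be a $w$-conformal probability measure with infinite, and hence full, support. By \eqref{branch} and Lemma \ref{cells}(1),
\begin{equation}\label{cellmass}
K^{-1}\mu(V_c^k)\,m_c^k(\{y\})\ \leq\ \mu(Z_y)\ \leq\ K\mu(V_c^k)\,m_c^k(\{y\}),\qquad y\in E_c^k .
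\end{equation}
Set $a_c^k=\mu(V^k_c)\,m_c^k(\T)$. Summing the first inequality over the disjoint cells gives $a^k_c\leq K$. In particular $m^k_c$ is finite, and the $\nu_c$ are conformal by Lemma \ref{limit}.

The points whose orbits never visit $V^k_{\CC}$ form a compact forward invariant set without critical points. It has measure zero by Lemma \ref{null}, so by Lemma \ref{cells}(2) the cells cover $\mu$-almost all of $\T$. The second inequality in \eqref{cellmass} then gives $\sum_ca_c^k\geq K^{-1}$. There is therefore a $c\in\CC$ such that $a^k_c\geq(NK)^{-1}$ for infinitely many $k$.

Let $h\geq0$ be continuous, and let $\epsilon_k\to0$ bound its oscillation on the cells of the $k$-th bottleneck. For the infinitely many $k$ just found,
$$
\int h\,d\mu\ \geq\ \sum_{y\in E_c^k}h(y)\mu(Z_y)-\epsilon_k\ \geq\ \frac{1}{NK^2}\int h\,d\nu_c^k-\epsilon_k .
$$
Hence $\nu_c\leq NK^2\mu$. If $\mu$ is extremal, it follows that $\mu=\nu_c$.

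Finally, each $y$ in the $G$-orbit of $c$ belongs to $E^k_c$ as soon as the mesh is less than the distance from $\CC$ to $\{\phi^j(y):0\leq j<n(y)\}$. The last assertion follows by dominated convergence.
\end{proof}

Since $\beta f$ is again a potential, Proposition \ref{kms} gives the following.

\begin{cor}\label{finite}
Assume that $G$ is minimal. For every potential $f$ and every $\beta\in\R$ the flow $\alpha^f$ has at most $N$ extremal $\beta$-KMS states. Each is given by one of the measures $\nu_c$ associated with the weight $e^{\beta f}$.
\end{cor}

\section{The conformal action}

In this section $G$ is assumed to be minimal, so that all non-zero conformal measures have full support. A \emph{$\beta$-conformal measure} is a $|\phi'|^\beta$-conformal probability measure.

\begin{lemma}\label{half}
There is a $\delta\in\,]0,1]$ such that a $\beta$-conformal measure exists if and only if $\beta\geq\delta$.
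\end{lemma}
\begin{proof}
The set $\Sigma$ of such $\beta$ is closed by \eqref{dual}, and Lebesgue measure shows that $1\in\Sigma$. Let $\beta\in\Sigma$. By Theorem \ref{main} the sum $\sum_{y\in E_c}|(\phi^{n(y)})'(y)|^{-\beta}$ is finite for each bottleneck in our sequence. By Theorem \ref{sv}(1),
\begin{equation}\label{bounded}
|(\phi^{n(y)})'(y)|^{-1}\leq K_0|Z_y|/|V_c|\leq K_0/|V_c|,
\end{equation}
so the sum is also finite for every larger exponent. Lemma \ref{limit} now shows that $[\beta,\infty[\,\subseteq\Sigma$.

It remains to see that $0\notin\Sigma$. A $0$-conformal measure $\mu$ has no atoms, since all $G$-orbits are infinite. Hence $\mu(\phi^n(U))\leq\mu(U)$ for every open interval $U$. By exactness all open intervals have measure $1$, which is absurd.
\end{proof}

For small $r>0$ let $\Lambda_r$ be the Borel set of points $x$ such that the pull-back of $B(\phi^n(x),2r)$ along $x,\dots,\phi^n(x)$ is regular for infinitely many $n$. The points of $\Lambda=\bigcup_r\Lambda_r$ are called \emph{conical}. The next lemma is well known for rational maps, \cite{DMNU}, and the argument is the same here.

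\begin{lemma}\label{conical}
If $\mu$ is $\beta$-conformal and $\mu(\Lambda)>0$, then $\beta=\delta$ and $\mu$ is the only $\delta$-conformal measure.
\end{lemma}
\begin{proof}
Choose $r$ with $\mu(\Lambda_r)>0$, and let $\nu$ be $\delta$-conformal. For $x\in\Lambda_r$ consider the pull-backs $T$ of $B(\phi^n(x),r)$ at the times $n$ from the definition. They shrink to $x$ by Lemma \ref{shrink}. By Theorem \ref{sv}(1) and \eqref{branch}, $\mu(T)$ is comparable to $|T|^\beta$ and $\nu(T)$ to $|T|^\delta$, with constants independent of $x$ and $n$. Let $X\subseteq\Lambda_r$ be compact and $O\supseteq X$ open. Cover $X$ with multiplicity at most two by such intervals, contained in $O$ and shorter than $\epsilon$. This gives $\mu(X)\leq C\epsilon^{\beta-\delta}\nu(O)$ for a fixed $C$. Hence $\beta=\delta$, and $\mu|_{\Lambda_r}\leq C\nu$ by regularity. As $\nu$ was arbitrary, no two $\delta$-conformal measures are mutually singular. So there is only one.
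\end{proof}

For a class $B$ let $A_B$ be the set of points $x$ such that, for every neighbourhood $U$ of $B$, there is an $n\geq0$ with $\phi^n(x)\in U$ and $(\phi^n)'(x)\neq0$.

\begin{lemma}\label{initial}
Let $B$ and $B'$ be distinct initial classes. Then $A_B\cap A_{B'}\subseteq\Lambda$.
\end{lemma}
\begin{proof}
Let $x\in A_B\cap A_{B'}$. If the orbit of $x$ met $\CC$, the first critical point on it would belong to both $B$ and $B'$. So it does not, and it accumulates both at $B$ and at a point $c'\in B'$. Since $B'$ is initial, $c'$ has a positive distance $2\eta$ to the forward orbits of the points of $B$. Fix a bottleneck of mesh less than $\eta$.

Let $m$ be one of the infinitely many times with $\dist(\phi^m(x),c')<\eta$. Let $n\geq m$ be minimal such that $\phi^n(x)\in V_B$, say $\phi^n(x)\in V_c$ with $c\in B$. Let $T_0,\dots,T_n$ be the pull-back of $W_c$ along the orbit of $x$. By Lemma \ref{cells}(2), applied to $\phi^m(x)$, the intervals $T_m,\dots,T_{n-1}$ contain no critical point. If $T_j$ with $j<m$ contained a critical point $e$, then $e\in B$ by (c). But $\phi^{m-j}(e)\in T_m$ would be at distance less than $2\eta$ from $c'$, which is impossible. So the pull-back is regular. Since $W_c$ contains $B(\phi^n(x),\xi|V_c|)$, the point $x$ is conical.
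\end{proof}

\begin{lemma}\label{tight}
Let $\beta\geq\delta$ and $w=|\phi'|^\beta$. If $c$ belongs to an initial class $B$, then $\nu_c(A_B)=1$.
\end{lemma}
\begin{proof}
Fix one bottleneck of the sequence, written without superscript. Set $E=\bigcup_{e\in B}E_e$ and $p(z)=w_{n(z)}(z)^{-1}$ for $z\in E$. By Theorem \ref{main}, $p$ is summable.

Let $k$ be arbitrary. A point $y\in E_c^k$ first visits $V_B$ at a time $n\leq n(y)$. By Lemma \ref{cells}(2) we can assign to it a $z\in E$ with $y\in Z_z$ and $n(z)=n$. Then $\phi^n(y)\in E_c^k$ and
$$
\nu^k_c(\{y\})=w_n(y)^{-1}\nu_c^k(\{\phi^n(y)\})\leq Kp(z)\,\nu_c^k(\{\phi^n(y)\}).
$$
As $\phi^n$ is injective on $Z_z$, the points assigned to $z$ have total mass at most $Kp(z)$. For finite $\Phi\subseteq E$ we get
\begin{equation}\label{tail}
\nu_c^k\Big(\bigcup_{z\in\Phi}\overline{Z_z}\Big)\geq1-K\sum_{z\in E\setminus\Phi}p(z).
\end{equation}
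The set on the left is closed, so the same inequality holds for $\nu_c$. Thus $\nu_c$-almost every $x$ lies in some $\overline{Z_z}$, and then $(\phi^{n(z)})'(x)\neq0$ and $\phi^{n(z)}(x)\in\bigcup_{e\in B}W_e$. Letting the fixed bottleneck run through the sequence we conclude that $\nu_c(A_B)=1$.
\end{proof}

We can now collect the results on the conformal action.

\begin{thm}\label{list}
Let $\phi$ satisfy {\rm(i)--(iii)} and assume that $G$ is minimal. Let $M\geq1$ be the number of initial classes of critical points. There is a $\delta\in\,]0,1]$ such that the conformal action has the following properties.
\begin{enumerate}
\item There is a $\beta$-KMS state if and only if $\beta\geq\delta$.
\item For $\beta>\delta$ there are at least $M$ and at most $N$ extremal $\beta$-KMS states, all given by measures $\nu_c$. For $\beta=\delta$ either the same is true or the KMS state is unique.
\item Assume that no critical point lies in the closure of the forward orbit of another critical point. For $\beta>\delta$ there are then exactly $N$ extremal $\beta$-KMS states, given by the measures $\nu_c$, $c\in\CC$. These measures do not depend on the choice of bottlenecks, and they depend continuously on $\beta$.
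\end{enumerate}
\end{thm}
\begin{proof}
(1) follows from Lemma \ref{half} and Proposition \ref{kms}, and the upper bound in (2) is Corollary \ref{finite}. By Lemma \ref{conical} we may assume that all $\beta$-conformal measures vanish on $\Lambda$. Choose one critical point in each initial class. By Lemmas \ref{initial} and \ref{tight} the corresponding $M$ measures $\nu_c$ are mutually singular. Each is a convex combination of extremal measures, so there are at least $M$ of those. This proves (2).

In (3) every critical point is an initial class by itself, so $M=N$. By (2) the $\nu_c$ are precisely the extremal measures. Consequently $\nu_c$ is the only $\beta$-conformal measure concentrated on $A_{\{c\}}$, and hence independent of all choices. Denote it by $\nu_{c,\beta}$, and let $\beta_i\to\beta$ in $]\delta,\infty[$. For a fixed bottleneck, $\nu_{c,\beta_i}$ is concentrated on the cells $Z_z$, $z\in E_c$, by Lemma \ref{cells}(2). By \eqref{branch}, Theorem \ref{sv}(1) and \eqref{bounded},
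$$
\nu_{c,\beta_i}(Z_z)\leq C|(\phi^{n(z)})'(z)|^{-\delta}
$$
with $C$ independent of $i$ and $z$. The right-hand side is summable over $z$. As in the argument following \eqref{tail}, every limit point of $(\nu_{c,\beta_i})_i$ is concentrated on $A_{\{c\}}$. It is $\beta$-conformal and therefore equal to $\nu_{c,\beta}$.
\end{proof}

If the conical points have positive Lebesgue measure, Lemma \ref{conical} shows that $\delta=1$ and that Lebesgue measure gives the only $1$-KMS state. This can fail for interval maps, \cite{BKNS}, \cite{St}, and Theorem \ref{list} does not rely on it.

\section{The oriented transformation groupoid}

The groupoid $\Gamma^+_\phi$ of \cite{ST} and \cite{Th1} consists of the triples $(x,n-m,y)$ for which there is an orientation preserving local homeomorphism $\eta$ with $\eta(x)=y$ and $\phi^n=\phi^m\circ\eta$ near $x$. The graphs of these $\eta$ form a base for its topology. In this section we assume that
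\begin{equation}\label{generic}
\begin{gathered}
\text{all critical points are turning points, and}\\
\phi^n(c)=\phi^m(e)\ \text{with}\ c,e\in\CC\ \text{only when}\ c=e\ \text{and}\ n=m .
\end{gathered}
\end{equation}
Then $G$ is minimal. Near $c\in\CC$ let $\tau=\psi^{-1}\circ(-\psi)$ be the involution with $\phi\circ\tau=\phi$. Since $\tau'(c)=-1$,
\begin{equation}\label{flip}
f(u)-f(\tau(u))=\theta\log|\tau'(u)|+F(u)-F(\tau(u))\to0\quad\text{as }u\to c .
\end{equation}

Split $G=G^+\sqcup G^-$ according to the sign of $(\phi^n)'(x)(\phi^m)'(y)$. Let $(x,n-m,y)\in\Gamma_\phi^+$. If $(\phi^n)'(x)\neq0$ it lies in $G^+$. Otherwise \eqref{generic} shows that it equals $(x,a-b,y)$, where $x$ and $y$ are in the $G$-orbit of the same critical point $c$, $a=n(x)$ and $b=n(y)$. Conversely every such triple is in $\Gamma^+_\phi$. Indeed, if $g$ is the inverse branch of $\phi^b$ taking $c$ to $y$, one of the maps $g\circ\phi^a$ and $g\circ\tau\circ\phi^a$ preserves the orientation. As a set, $\Gamma^+_\phi$ is thus the subgroupoid of $G$ consisting of $G^+$ and all elements over the $G$-orbits of the critical points. By \eqref{flip} the cocycle $D_f$ is continuous in the topology of $\Gamma^+_\phi$, so it defines a flow on $C^*_r(\Gamma^+_\phi)$.

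\begin{thm}\label{oriented}
Assume \eqref{generic}. Then Proposition \ref{kms}, Corollary \ref{finite} and Theorem \ref{list} hold with $C^*_r(\Gamma_\phi^+)$ in place of $C^*_r(G)$. The measure of an extremal KMS state is either non-atomic or a normalized finite Poincar\'e series \eqref{poinc}.
\end{thm}
\begin{proof}
Absorb $\beta$ into $f$. We begin with an observation about cells. By (a) the interval $V_c$ is $\tau$-invariant. A cell $Z_y$ with inverse branch $g:V_c\to Z_y$ therefore carries the involution $\sigma=g\circ\tau\circ\phi^{n(y)}$. For $z\in Z_y\setminus\{y\}$ we have $\sigma(z)\neq z$ and $(z,0,\sigma(z))\in G^-$. By Lemma \ref{cells}(1) and \eqref{flip}, $D_f$ is bounded on these elements, uniformly over all cells and bottlenecks. So there is a $K_1$ such that
\begin{equation}\label{sigma}
\nu(A)\leq K_1\nu(\sigma(A))
\end{equation}
for all $w$-conformal measures $\nu$ and all Borel subsets $A$ of a cell.

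A $w$-conformal measure satisfies \eqref{quasi} for all Borel bisections of $G$, and hence for the open bisections of $\Gamma^+_\phi$. Conversely, let $\mu$ be a probability measure satisfying \eqref{quasi} for $\Gamma^+_\phi$. We show that it is $w$-conformal.

Every $x\in\T$ is the range of an element of $G^-$. Indeed, by minimality there is an element $(x,k,u)\in G$ with $u\notin\CC$ close to a critical point, and we can multiply it by $(u,0,\tau(u))$ if necessary. For an open bisection $W\subseteq G^-$ put $\eta_W=s\circ(r|_W)^{-1}$, and define a measure $\mu^-$ on $r(W)$ by
$$
\mu(\eta_W(A))=\int_Ae^{D_f\circ(r|_W)^{-1}}\,d\mu^- .
$$
Two such bisections differ on their common range by a bisection in $G^+$, so these definitions are compatible. By compactness $\mu^-$ is a finite measure on $\T$. It satisfies \eqref{quasi} for $G^+$, and the bisections in $G^-$ interchange $\mu$ and $\mu^-$. Hence $\nu=\mu+\mu^-$ is $w$-conformal, and $q=d\mu/d\nu$ satisfies $q\circ\eta_W=1-q$ almost everywhere on $r(W)$ when $W\subseteq G^-$. At an atom in the $G$-orbit of a critical point we have $q=\frac12$, because the elements of $G^-$ over this orbit belong to $\Gamma^+_\phi$.

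Set $Q_+=\{q>\frac12\}$ and $Q_-=\{q<\frac12\}$. Up to null sets, $\sigma$ interchanges $Q_+\cap Z_y$ and $Q_-\cap Z_y$, so $\nu(Q_+\cap Z_y)\leq K_1\nu(Q_-\cap Z_y)$ by \eqref{sigma}. The cells cover $\nu$-almost all of $\T$, with multiplicity at most $N$. Summing over the cells and letting the mesh tend to $0$, we find that
$$
\int_{Q_+}h\,d\nu\leq NK_1\int_{Q_-}h\,d\nu
$$
for all continuous $h\geq0$. Since $Q_+$ and $Q_-$ are disjoint this forces $\nu(Q_+)=0$. By symmetry $\nu(Q_-)=0$. Thus $\mu=\nu/2$ is $w$-conformal. The isotropy groups of $\Gamma^+_\phi$ are contained in those of $G$, so the proof of Proposition \ref{kms} applies, and the first assertion follows.

Finally let $x$ be an atom of a conformal measure $\nu$. For each bottleneck $x$ lies in a cell. If $x$ is not in the $G$-orbit of a critical point, then $\sigma(x)\neq x$ is an atom of mass at least $K_1^{-1}\nu(\{x\})$ in the same cell. As the mesh tends to $0$ this produces infinitely many such atoms, which is impossible. An extremal measure with an atom is therefore concentrated on the $G$-orbit of a critical point, and conformality forces it to be proportional to \eqref{poinc}.
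\end{proof}

For $f=1$ and $\beta$ above the topological entropy the Poincar\'e series converge, and the $\nu_c$ are the atomic measures found in \cite{Th1}.

\begin{example}
Consider the standard family $\phi(x)=x+a+\frac{b}{2\pi}\sin2\pi x$ with $b>1$. There are two critical points, both quadratic. With $u=2\pi x$, the Schwarzian derivative has the sign of
$$
-b\cos u-b^2\cos^2u-\tfrac32b^2\sin^2u\ \leq\ b-b^2<0 .
$$
A cycle which is not hyperbolic repelling would therefore attract an interval, cf.\ \cite[Section II.6]{MS}, so (iii) holds whenever $\phi$ is exact. For every exact map in the family which satisfies \eqref{generic}, and every potential, the flow on $C^*_r(\Gamma^+_\phi)$ thus has at most two extremal KMS states at each temperature. If in addition neither critical orbit accumulates at the other critical point, the conformal action has no $\beta$-KMS state for $\beta<\delta$ and exactly two extremal ones for each $\beta>\delta$, no matter how closely the critical points return to themselves.
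\end{example}

\begin{thebibliography}{DMNU}

\bibitem[BL]{BL} A. M. Blokh and M. Yu. Lyubich, \emph{Measurable dynamics of $S$-unimodal maps of the interval}, Ann. Sci. \'Ecole Norm. Sup. 24 (1991), 545--573.

\bibitem[BC]{BC} J.-B. Bost and A. Connes, \emph{Hecke algebras, type III factors and phase transitions with spontaneous symmetry breaking in number theory}, Selecta Math. 1 (1995), 411--457.

\bibitem[BR]{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, Springer, 1997.

\bibitem[BJ]{BJ} H. Bruin and V. Jim\'enez L\'opez, \emph{On the Lebesgue measure of Li-Yorke pairs for interval maps}, Comm. Math. Phys. 299 (2010), 523--560.

\bibitem[BKNS]{BKNS} H. Bruin, G. Keller, T. Nowicki and S. van Strien, \emph{Wild Cantor attractors exist}, Ann. of Math. 143 (1996), 97--130.

\bibitem[CDKS]{CDKS} T. Clark, K. Drach, O. Kozlovski and S. van Strien, \emph{The dynamics of complex box mappings}, arXiv:2105.08654.

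\bibitem[DMNU]{DMNU} M. Denker, R. D. Mauldin, Z. Nitecki and M. Urba\'nski, \emph{Conformal measures for rational functions revisited}, Fund. Math. 157 (1998), 161--173.

\bibitem[DU]{DU} M. Denker and M. Urba\'nski, \emph{On the existence of conformal measures}, Trans. Amer. Math. Soc. 328 (1991), 563--587.

\bibitem[ET]{ET} G. A. Elliott and K. Thomsen, \emph{The bundle of KMS state spaces for flows on a unital $C^*$-algebra}, arXiv:2109.06464.

\bibitem[MS]{MS} W. de Melo and S. van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.

\bibitem[N]{N} S. Neshveyev, \emph{KMS states on the $C^*$-algebras of non-principal groupoids}, J. Operator Theory 70 (2013), 513--530.

\bibitem[P]{P} E. A. Prado, \emph{Ergodicity of conformal measures for unimodal polynomials}, arXiv:math/9606222.

\bibitem[PR]{PR} F. Przytycki and J. Rivera-Letelier, \emph{Geometric pressure for multimodal maps of the interval}, arXiv:1405.2443.

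\bibitem[Re]{Re} J. Renault, \emph{Cuntz-like algebras}, in Operator Theoretical Methods (Timi\c soara, 1998), Theta, Bucharest, 2000, 371--386.

\bibitem[ST]{ST} T. L. Schmidt and K. Thomsen, \emph{Circle maps and $C^*$-algebras}, Ergodic Theory Dynam. Systems 35 (2015), 546--584.

\bibitem[St]{St} S. van Strien, \emph{Transitive maps which are not ergodic with respect to Lebesgue measure}, Ergodic Theory Dynam. Systems 16 (1996), 833--848.

\bibitem[SV]{SV} S. van Strien and E. Vargas, \emph{Real bounds, ergodicity and negative Schwarzian for multimodal maps}, J. Amer. Math. Soc. 17 (2004), 749--782; Erratum, ibid. 20 (2007), 267--268.

\bibitem[Su]{Su} D. Sullivan, \emph{Conformal dynamical systems}, in Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 725--752.

\bibitem[Th1]{Th1} K. Thomsen, \emph{Exact circle maps and KMS states}, arXiv:1212.5399.

\bibitem[Th2]{Th2} K. Thomsen, \emph{KMS states and conformal measures}, Comm. Math. Phys. 316 (2012), 615--640.

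\bibitem[Th3]{Th3} K. Thomsen, \emph{Phase transition in $O_2$}, Comm. Math. Phys. 349 (2017), 481--492.

\end{thebibliography}

\end{document}
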